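\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathscr K}
\newcommand{\ii}{\mathrm i}
\newcommand{\fine}{\hfill$\blacktriangleleft$}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}

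\title{Strictly local chiral vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a tight-binding model with finite hopping range and exactly flat bands, the Bloch bundle and its chiral structure are given by matrices of Laurent polynomials. We classify these \emph{strictly local} chiral vector bundles over $\T^d$, stably and in every dimension, under deformations of bounded range. Besides $d$ winding numbers there are new invariants, invisible to topological $K$-theory: one cyclic group of order $2^{\lfloor (n-3)/2\rfloor}$ for each coordinate subtorus of dimension $n\geq5$. We then determine when a strictly local band has an orthonormal basis of compactly supported Wannier functions that is periodic under a sublattice. Such a basis always exists if $d\leq3$ or $d$ is even. For odd $d\geq5$ it exists exactly when an invariant in $\Z_{2^{(d-3)/2}}$ vanishes, and this invariant takes every value. For $d=2$ no sublattice is needed, which solves the unitary extension problem of wavelet theory in two variables.
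\end{abstract}

\maketitle
\tableofcontents

%======================================================================
\section{Introduction}

Gapped periodic systems of free fermions are sorted into phases by the topology of their Bloch bundles \cite{Ki}. For class {\bf AIII}, De Nittis and Gomi \cite{DG} showed that the natural object is a \emph{chiral vector bundle} $(\mathscr E,\Phi)$, that is, a Hermitian vector bundle with a unitary automorphism. In low dimension they classified these pairs by the Chern classes $c_k$ and by odd classes $w_k$. Their guiding questions were which transformations preserve a chiral phase, whether its invariants are absolute, and whether topological $K$-theory sees all of them.

In that theory all data are merely continuous in the quasi-momentum, so a deformation may create hopping of unbounded range. The exactly solvable models, with finite hopping range and flat bands, are more rigid. Their spectral projections and flattened Hamiltonians are Laurent polynomials. The same data describe discrete-time quantum walks and multidimensional filter banks. Such models are known to carry very little topology: their Chern classes vanish \cite{CMST,DR}, and only one-dimensional invariants survive \cite{Re}. These results tell us which continuous phases contain a strictly local model. They leave three questions.

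\begin{enumerate}
\item[$\mathcal Q$.1)] When can two strictly local models be deformed into each other with bounded range?
\item[$\mathcal Q$.2)] Is this decided by the topology of their chiral vector bundles?
\item[$\mathcal Q$.3)] Does every strictly local band have an \emph{orthonormal} basis of compactly supported Wannier functions?
\end{enumerate}

The answers are known for $d=1$ \cite{GNVW,SHR}. We answer them in every dimension, the first two in the stable sense and the third for periodic bases. Let
\[
R=R_d:=\C[z_1^{\pm1},\dots,z_d^{\pm1}],\qquad z_j^*=z_j^{-1},
\]
with the involution acting on $\C$ by conjugation. Matrices over $R$ are regarded both as functions on the Brillouin torus $\T^d$ and as translation invariant operators of finite range on $\ell^2(\Z^d)\otimes\C^N$. The matrix $\sum_n a_nz^n$ has \emph{range} at most $\rho$ if $a_n=0$ for $|n|_\infty>\rho$.

\begin{definition}[Strictly local bundles]\label{def:main}
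A \emph{local bundle} is a projection $P=P^*=P^2\in M_N(R)$. A \emph{local chiral bundle} is a pair $(P,\Phi)$ in which $P$ is a local bundle and $\Phi\in M_N(R)$ satisfies $\Phi^*\Phi=\Phi\Phi^*=P$. Adding zero rows and columns does not change these objects. A \emph{local homotopy} is a continuous path of such objects with uniformly bounded range.
\end{definition}

Two objects are \emph{stably equivalent} if they become locally homotopic after trivial summands $\one_s$, respectively $(\one_s,\one_s)$, of suitable sizes are added to each. We write $\Loc(\T^d)$ and $\Loc_\chi(\T^d)$ for the monoids of stable equivalence classes under direct sum, and $\Z_n=\Z/n\Z$.

\begin{theorem}[Classification in every dimension]\label{thm:class}
Both monoids are groups, and
\begin{align*}
\Loc(\T^d)\;&\simeq\;\bigoplus_{5\leq n\leq d,\ n\ \mathrm{odd}}\big(\Z_{2^{(n-3)/2}}\big)^{\binom dn},\\
\Loc_\chi(\T^d)\;&\simeq\;\Z^d\;\oplus\bigoplus_{5\leq n\leq d}\big(\Z_{2^{\lfloor (n-3)/2\rfloor}}\big)^{\binom dn}.
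\end{align*}
The coordinate in $\Z^d$ is the chiral class $w_1$. The elements of the finite summand are stably trivial as continuous chiral vector bundles.
\end{theorem}

\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c||c|c|c|c|}
\hline
 & class & $d\leq4$ & $d=5$ & $d=6$ & $d=7$\\ \hline\hline
$\Loc(\T^d)$ & {\bf A} & $0$ & $\Z_2$ & $\Z_2^6$ & $\Z_2^{21}\oplus\Z_4$\\ \hline
$\Loc_\chi(\T^d)$ & {\bf AIII} & $\Z^d$ & $\Z^5\oplus\Z_2$ & $\Z^6\oplus\Z_2^{7}$ & $\Z^7\oplus\Z_2^{28}\oplus\Z_4$\\ \hline
\end{tabular}\vspace{2mm}
\caption{\footnotesize Stable phases of strictly local models. Topology detects only the free summands.}
\end{table}

The first isomorphism is given by an invariant $\kappa$. For odd $d\geq5$ we call its component with $n=d$ the \emph{strong invariant} $\kappa_{\rm s}(P)\in\Z_{2^{(d-3)/2}}$. For all other $d$ we put $\kappa_{\rm s}=0$.

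A \emph{compact Wannier basis} of $P$ with period $L$ is an orthonormal basis of $\Ran P\subset\ell^2(\Z^d)\otimes\C^N$ formed by the $L\Z^d$-translates of finitely many finitely supported vectors.

\begin{theorem}[Compact Wannier bases]\label{thm:wannier}
A local bundle $P$ has a compact Wannier basis with some period if and only if $\kappa_{\rm s}(P)=0$. Such a basis therefore always exists if $d\leq3$ or $d$ is even. For each odd $d\geq5$ there are local bundles with no such basis, and adding trivial bands does not create one.
\end{theorem}

In the plane we can keep the full translation symmetry.

\begin{theorem}[Dimension two]\label{thm:two}
Let $d\leq2$. Every local bundle has a compact Wannier basis with period $1$. Consequently, every $N\times r$ matrix $V$ over $R_d$ with $V^*V=\one_r$ consists of the first $r$ columns of a unitary $N\times N$ matrix over $R_d$.
\end{theorem}

The source of the new invariants is as follows. A local bundle is the same thing as a positive definite Hermitian form over $R$. Any such form can be trivialized after an \emph{indefinite} summand is added. The trivialization leaves behind a continuous chiral structure, and so a class in $K^1(\T^d)$. We prove that this class is the only obstruction, modulo the classes carried by polynomial pseudo-unitary matrices. In degree $2k+1\geq3$ the latter are exactly the multiples of $2^{k-1}$.

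Our answers can be summarized as follows.

\begin{enumerate}
\item[$\mathcal R$.1)] Stably, the complete invariants are $w_1$ and the finite invariants of Theorem \ref{thm:class}.
\item[$\mathcal R$.2)] Topology decides stable equivalence if and only if $d\leq4$.
\item[$\mathcal R$.3)] The answer is yes in all physical dimensions and in all even dimensions. It is no in dimensions $5,7,9,\dots$
\end{enumerate}

Two matters are not settled here. For $d\geq3$ we do not decide whether $\kappa(P)=0$ implies the existence of a basis with period $1$. We also do not treat bases with no periodicity at all. Earlier work is discussed in Section \ref{sec:lit}.

%======================================================================
\section{Local bundles and Hermitian forms}

Two local chiral bundles are \emph{isomorphic}, written $(P,\Phi)\approx(P',\Phi')$, if there is a rectangular matrix $V$ over $R$ with
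\[
V^*V=P,\qquad VV^*=P',\qquad V\Phi V^*=\Phi'.
\]
For local bundles the last condition is omitted. A local bundle of rank $m$ is \emph{trivial} if $P\approx\one_m$. This means exactly that it has a compact Wannier basis with period $1$, given by the columns of $V^*$.

\begin{lemma}\label{lem:isohom}
Isomorphic objects are locally homotopic.
\end{lemma}
\begin{proof}
The self-adjoint unitary $\left(\begin{smallmatrix}\one-P&V^*\\V&\one-P'\end{smallmatrix}\right)$ conjugates $(P\oplus0,\Phi\oplus0)$ into $(0\oplus P',0\oplus\Phi')$. Write it as $\one-2\Pi$. The unitaries $\one+(e^{\ii\theta}-1)\Pi$ join it to $\one$ with bounded range. A path of constant unitaries then exchanges the two blocks.
\end{proof}

We use three known facts about $R$. A fourth is stated in Appendix \ref{app}.

\begin{theorem}\label{thm:known}\
\begin{enumerate}
\item[(i)] \emph{(Swan \cite{Sw}.)} Finitely generated projective $R$-modules are free.
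\item[(ii)] \emph{(Bass, Heller and Swan \cite{BHS}.)} After stabilization, every invertible matrix over $R$ is a product of elementary matrices and a diagonal matrix of monomials.
\item[(iii)] \emph{(Dritschel \cite{Dr}.)} If $F\in M_N(R)$ is positive definite at every point of $\T^d$, then $F=Y^*Y$ for some rectangular matrix $Y$ over $R$.
\end{enumerate}
\end{theorem}

A \emph{form} is a finitely generated projective $R$-module with a Hermitian pairing that identifies it with its dual. By (i), every form is given by a matrix $A=A^*\in GL_m(R)$. It is \emph{positive} if $A$ is positive definite on $\T^d$. We write $I_{p,q}$ for $R^{p+q}$ with the pairing
\[
\langle x,y\rangle=x^*Jy,\qquad J=\diag(\one_p,-\one_q),
\]
and $U_{p,q}(R)$ for its group of isometries.

A local bundle $P$ gives the positive form $PR^N\subset I_{N,0}$. Isomorphisms of local bundles correspond to isometries of these forms. Conversely, let $A$ be a positive form and write $A=Y^*Y$ by (iii). Then $Y$ is an isometry from $A$ onto the form of the local bundle $P=YA^{-1}Y^*$. From now on we identify local bundles with positive forms.

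%======================================================================
\section{Topology of indefinite forms}

The ring $K^*(\T^d)$ is the exterior algebra over $\Z$ on the classes $\beta_j=[z_j]\in K^1(\T^d)$. Let $K^{[n]}\simeq\Z^{\binom dn}$ be its part of degree $n$. By Theorem \ref{thm:known}(ii),
\begin{equation}\label{eq:sk1}
[g]\in K^{[1]}\qquad\text{for every } g\in GL_N(R),
\end{equation}
and this class is given by the winding numbers of $\det g$.

\subsection{The signature}
Evaluating a form $M$ on $\T^d$ gives a vector bundle with a nondegenerate Hermitian pairing. It splits into a positive and a negative subbundle $E_+\oplus E_-$, uniquely up to homotopy. Since $M$ is free,
\begin{equation}\label{eq:sum}
[E_+]+[E_-]=\rank M .
\end{equation}
The \emph{signature} $\sign M=[E_+]-[E_-]$ vanishes on hyperbolic forms and is multiplicative for tensor products. It therefore defines a ring homomorphism from the Witt ring $W(R)$ to $K^0(\T^d)$.

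For $x=e^{\ii\theta}$ and $w=e^{\ii\phi}$ put
\[
h(x,w)=\begin{pmatrix}\sin\theta&f\\ f^*&\sin\phi\end{pmatrix},\qquad f=1-\tfrac12(1-x)(1-w).
\]

\begin{lemma}\label{lem:h}
The matrix $h$ is a form over $R_2$, and $\sign h=2\epsilon\beta_x\beta_w$ with $\epsilon=\pm1$.
\end{lemma}
\begin{proof}
Expanding gives $|f|^2=1+\sin\theta\sin\phi$, so $\det h=-1$. Thus $h$ is invertible over $R_2$ and $E_\pm$ are line bundles. Up to sign, their Chern number is the degree of the map $\T^2\to\mathbb S^2$ obtained by normalizing $(f,\frac12(\sin\theta-\sin\phi))\in\C\times\R$.

The north pole has the single preimage $(x,w)=(\ii,-\ii)$. There $\partial_\theta f=-(1+\ii)/2$ and $\partial_\phi f=(1-\ii)/2$ are independent over $\R$. Hence the degree is $\pm1$, and \eqref{eq:sum} gives the claim.
\end{proof}

For $I=\{i_1<\dots<i_{2k}\}\subset\{1,\dots,d\}$ let
\[
h_I=h(z_{i_1},z_{i_2})\otimes\dots\otimes h(z_{i_{2k-1}},z_{i_{2k}}),\qquad h_\emptyset=I_{1,0}.
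\]
This form has rank $2^k$ and signature $\pm2^k\beta_I$, where $\beta_I=\beta_{i_1}\cdots\beta_{i_{2k}}$.

\begin{proposition}\label{prop:witt}
The homomorphism $\sign:W(R)\to K^0(\T^d)$ is injective, and its image is $\bigoplus_{k\geq0}2^kK^{[2k]}$.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:app}(i), $W(R_2)$ is generated by $1$ and a class $\sigma_{12}$, and $W(R_d)$ is generated by the products $\sigma_{i_1i_2}\cdots\sigma_{i_{2k-1}i_{2k}}$ with increasing indices.

By \eqref{eq:sum}, the coefficient of $\beta_1\beta_2$ in the signature of a form over $R_2$ is even. Half of it is a homomorphism $W(R_2)\to\Z$ which kills $1$ and sends $h$ to $\pm1$. Hence $h\in\pm\sigma_{12}+\Z\cdot1$, and so the $h_I$ generate $W(R_d)$. Their signatures are linearly independent and generate the stated subgroup.
\end{proof}

\subsection{Frames and their index}
A \emph{frame} in $I_{p,q}$ is a $(p+q)\times q$ matrix $n$ over $R$ with $\langle n,n\rangle=-\one_q$. In blocks,
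\[
n=\begin{pmatrix}b\\c\end{pmatrix},\qquad c^*c=\one_q+b^*b .
\]
The orthogonal complement $n^\perp$ is a positive form of rank $p$, and $I_{p,q}\simeq n^\perp\oplus I_{0,q}$. The block $c$ is invertible at every point of $\T^d$, although usually not over $R$. We define
\[
\ind(n):=[c]\in K^1(\T^d).
\]
The standard frame is $n_0=\binom{0}{\one_q}$. For $u\in U_{p,q}(R)$ we put $\ind(u):=\ind(un_0)$.

The group $U(p,q)$ deformation retracts onto $U(p)\times U(q)$. So $u$ is homotopic, as a continuous map into $U(p,q)$, to some $\diag(u_+,u_-)$ with $u_\pm$ unitary. It follows that
\begin{equation}\label{eq:ind}
\ind(u)=[u_-],\qquad [u]=[u_+]+[u_-],\qquad \ind(un)=\ind(u)+\ind(n).
\end{equation}
The index is additive under direct sums. Hence
\[
\Lambda:=\{\ind(u)\ |\ u\in U_{p,q}(R),\ p,q\geq0\}
\]
is a subgroup of $K^1(\T^d)$.

\begin{proposition}\label{prop:lambda}
$\displaystyle \Lambda=K^{[1]}\oplus\bigoplus_{k\geq1}2^{k-1}K^{[2k+1]}$.
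\end{proposition}
\begin{proof}
\emph{The inclusion $\supset$.} Let $M$ be a form of rank $r$. The form $M\oplus(-M)$ is hyperbolic, hence isometric to $I_{r,r}$. It has the isometry $u=z_j\oplus\one$.

The space of maximal negative subspaces of a Hermitian space is contractible. So $\ind(u)$ may be computed by compressing $u$ to any maximal negative subbundle. Using $E_-(M)\oplus E_+(M)$ we find $\ind(u)=\beta_j[E_-(M)]$.

The choice $M=I_{0,1}$ gives $\beta_j\in\Lambda$. For $M=h_I$ with $|I|=2k\geq2$, equation \eqref{eq:sum} gives $[E_-]=2^{k-1}(1\mp\beta_I)$. Hence $2^{k-1}\beta_j\beta_I\in\Lambda$.

\emph{The inclusion $\subset$.} Let $u\in U_{p,q}(R_d)$ and let $w$ be a new variable. Write $h=\sum h_{rs}x^rw^s$ with $h_{rs}\in M_2(\C)$, and put
\[
H=\sum_{r,s}Ju^r\otimes h_{rs}\,w^s .
\]
Since $u^*J=Ju^{-1}$ and $h_{rs}^*=h_{-r,-s}$, the matrix $H$ is Hermitian. The substitution $x\mapsto u$ is a ring homomorphism and $h$ is invertible over $R_2$. Hence $H$ is invertible over $R_{d+1}$, so it is a form.

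Deforming $u$ to $\diag(u_+,u_-)$ deforms $H$, through invertible Hermitian matrices, to $h(u_+,w)\oplus(-h(u_-,w))$. The $*$-homomorphism given by $x\mapsto u_\pm$ and $w\mapsto w$ sends $\beta_x\beta_w$ to $[u_\pm]\beta_w$. By Lemma \ref{lem:h} and \eqref{eq:ind},
\[
\sign H=2\epsilon\big([u_+]-[u_-]\big)\beta_w=2\epsilon\big([u]-2\ind(u)\big)\beta_w .
\]
By \eqref{eq:sk1}, $[u]$ has degree one. By Proposition \ref{prop:witt} in dimension $d+1$, the component of $\sign H$ in degree $2k+2$ is divisible by $2^{k+1}$. So for $k\geq1$ the component of $\ind(u)$ in degree $2k+1$ is divisible by $2^{k-1}$.
\end{proof}

%======================================================================
\section{Classification of local chiral bundles}

\subsection{The invariant $\kappa$}
Let $M$ be a positive form of rank $m$. By \eqref{eq:sum} its signature is $m$. Proposition \ref{prop:witt} then shows that $M$ has the same Witt class as $I_{m,0}$.

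Since $\frac12\in R$, metabolic forms are hyperbolic, and the hyperbolic form on $R^q$ is $I_{q,q}$. Hence for some $s$ and $q$ there is an isometry
\begin{equation}\label{eq:phi}
\varphi:\ M\oplus I_{s,q}\longrightarrow I_{m+s,q}.
\end{equation}
The restriction of $\varphi$ to $I_{0,q}$ is a frame $n_\varphi$, and $n_\varphi^\perp\simeq M\oplus I_{s,0}$. We define
\[
\kappa(M):=\ind(n_\varphi)\ \in\ K^1(\T^d)/\Lambda .
\]
Enlarging $s$ and $q$ by identity maps does not change the index. Two isometries \eqref{eq:phi} with the same $s$ and $q$ differ by an element of $U_{m+s,q}(R)$. By \eqref{eq:ind}, $\kappa(M)$ is therefore well defined. It depends only on the isometry class of $M$, it is additive, and it vanishes on $I_{m,0}$.

The next lemma is the main step. It turns a continuous homotopy of frames into a polynomial isometry, and it adds only \emph{positive} directions.

\begin{lemma}\label{lem:flex}
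Let $n=\binom bc$ be a frame in $I_{p,q}$ such that $c:\T^d\to GL_q(\C)$ is null-homotopic. Then for some $r$ there is an isometry of $I_{r,0}\oplus I_{p,q}$ which maps $n$ to $n_0$.
\end{lemma}
\begin{proof}
Write $c=c'(\one+b^*b)^{1/2}$ with $c'$ unitary. Contract first $b$ to $0$ and then $c'$ to $\one$. This gives a path of continuous frames from $n$ to $n_0$.

Subdivide the path finely, multiply by $2$, and approximate the interior vertices uniformly by Laurent polynomials. We obtain matrices $x_1,\dots,x_l$ over $R$ with $x_1=2n$, $x_l=2n_0$ and
\[
\sup_{\T^d}\big\|\langle x_j,x_k\rangle+4\cdot\one_q\big\|<1\qquad\text{for } |j-k|\leq1 .
\]
Define a Hermitian block tridiagonal matrix $F\in M_{lq}(R)$ by
\[
F_{jj}=-\one_q-\langle x_j,x_j\rangle,\qquad F_{jk}=-4\cdot\one_q-\langle x_j,x_k\rangle\quad\text{for }|j-k|=1 .
\]
Its diagonal part is greater than $2$, and its off-diagonal part has norm less than $2$. So $F$ is positive definite on $\T^d$. By Theorem \ref{thm:known}(iii) there are $r\times q$ matrices $y_j$ over $R$ with $y_j^*y_k=F_{jk}$ for all $j,k$.

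Put $m_j=\binom{y_j}{x_j}$, regarded in $I_{r,0}\oplus I_{p,q}$. Then
\[
\langle m_j,m_j\rangle=-\one_q,\qquad \langle m_j,m_{j+1}\rangle=-4\cdot\one_q,\qquad
\langle n,m_1\rangle=\langle m_l,n_0\rangle=-2\cdot\one_q .
\]
Thus $n,m_1,\dots,m_l,n_0$ is a chain of frames in which neighbours $n',n''$ satisfy $\langle n',n''\rangle=-\lambda\one_q$ for a real constant $\lambda\neq1$.

For such a pair let $v=n'-n''$. Then $\langle v,v\rangle=2(\lambda-1)\one_q$ is a nonzero constant, and $\langle v,n'\rangle=(\lambda-1)\one_q$. So the reflection
\[
\xi\longmapsto \xi-(\lambda-1)^{-1}\,v\,\langle v,\xi\rangle
\]
is an isometry defined over $R$, and it maps $n'$ to $n''$. The composite of these reflections is the required isometry.
\end{proof}

\begin{theorem}\label{thm:kappa}
The invariant $\kappa$ takes every value in
\[
K^1(\T^d)/\Lambda\;=\;\bigoplus_{k\geq2}K^{[2k+1]}/2^{k-1}K^{[2k+1]} .
\]
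Two local bundles $P,P'$ of the same rank satisfy $\kappa(P)=\kappa(P')$ if and only if $P\oplus\one_s\approx P'\oplus\one_s$ for some $s$.
\end{theorem}
\begin{proof}
The quotient is computed by Proposition \ref{prop:lambda}. By approximation and scaling, any class in $K^1(\T^d)$ is represented by a matrix $c\in M_q(R)$ with $c^*c>\one$ on $\T^d$. Theorem \ref{thm:known}(iii) gives $b$ with $b^*b=c^*c-\one$. For the frame $n=\binom bc$ we have $\kappa(n^\perp)=[c]$. Hence $\kappa$ is surjective.

Suppose that $\kappa(M)=0$. Enlarge $s,q$ in \eqref{eq:phi} and compose $\varphi$ with a suitable element of $U_{m+s,q}(R)$, so that $\ind(n_\varphi)=0$. After enlarging $q$ once more, the lower block of $n_\varphi$ is null-homotopic. Apply Lemma \ref{lem:flex} and take orthogonal complements. This gives $M\oplus I_{s+r,0}\simeq I_{m+s+r,0}$.

Now suppose that $\kappa(P)=\kappa(P')$, with $P'\in M_N(R)$. We have $P'\oplus(\one-P')\approx\one_N$. So $P\oplus(\one-P')$ has $\kappa=0$, and it is stably trivial by the previous paragraph. Adding $P'$ shows that $P$ and $P'$ are stably isomorphic. The converse is clear.
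\end{proof}

\begin{remark}
The Chern character identifies $K^{[2k+1]}$ with $H^{2k+1}(\T^d,\Z)$. In the notation of \cite{DG}, this component of $[c]$ is $\pm w_{k+1}/k!$ for the chiral structure that the polar part of $c$ defines on the trivial bundle. So the hidden invariant of a class {\bf A} band is the reduction modulo $2^{k-1}$ of a class {\bf AIII} invariant. \fine
\end{remark}

\subsection{The homotopy property}
Nearby projections are unitarily equivalent, but the usual intertwiner is not polynomial. The following statement therefore needs a proof.

\begin{proposition}\label{prop:rigid}
The invariant $\kappa$ is constant along local homotopies.
\end{proposition}
\begin{proof}
The projections in $M_N(R)$ of range at most $\rho$ form a real algebraic subset of a finite-dimensional space. Two points in one connected component are joined by a semialgebraic path. After reparametrization by Puiseux series, this path consists of finitely many arcs that are analytic up to their endpoints \cite[Chapters 2 and 8]{BCR}. It suffices to show that $\kappa(P_t)$ is constant near $t=0$ when $P_t$ is analytic in $t$.

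Let $\mathcal O=\C\{t\}$ be the ring of convergent power series, with $t^*=t$. The family $P_t$ is a form over $\mathcal O[\Z^d]$. At $t=0$ its Witt class is that of $I_{m,0}$. By Corollary \ref{cor:app}(ii) the same is true over $\mathcal O[\Z^d]$, and there is an isometry \eqref{eq:phi} over this ring.

That isometry has finitely many coefficients, so it is defined for all small $t$. The resulting frames depend continuously on $t$, and their index is constant.
\end{proof}

Lemma \ref{lem:isohom}, Theorem \ref{thm:kappa} and Proposition \ref{prop:rigid} together give
\begin{equation}\label{eq:loc}
\kappa:\ \Loc(\T^d)\xrightarrow{\ \simeq\ }K^1(\T^d)/\Lambda .
\end{equation}
This is the first half of Theorem \ref{thm:class}.

\subsection{The chiral structure}
Let $\K_0(R)$ be the Grothendieck group of isomorphism classes of local bundles. By Theorem \ref{thm:kappa}, the rank and $\kappa$ identify it with $\Z\oplus\Loc(\T^d)$.

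Let $\K_1(R)$ be the set of unitary matrices over $R$, modulo local homotopy and the relation $u\sim u\oplus1$. The usual rotation argument shows that direct sum and product define the same abelian group structure on it.

\begin{proposition}\label{prop:bhs}
Let $S=R_{d-1}$ and $z=z_d$, so that $R_d=S[z^{\pm1}]$. The map
\[
\K_1(S)\oplus\K_0(S)\longrightarrow\K_1(R_d),\qquad ([v],[P])\longmapsto[v]+[\one-P+zP],
\]
is an isomorphism.
\end{proposition}
\begin{proof}
The map is well defined by Lemma \ref{lem:isohom}.

\emph{Injectivity.} Evaluation at $z=1$ recovers $[v]$. To recover $[P]$, first let $u\in M_N(R_d)$ be unitary and polynomial in $z$, of degree at most $L$. Multiplication by $u$ on $S[z]^N$ is an infinite matrix $T_u$ over $S$ with $T_u^*T_u=\one$. The image of $T_u$ contains $z^LS[z]^N$. Hence $D_u=\one-T_uT_u^*$ has finitely many nonzero entries, and it is a local bundle over $\T^{d-1}$.

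The decomposition $D_{uu'}=D_u+T_uD_{u'}T_u^*$ is orthogonal, so $[D_{uu'}]=[D_u]+[D_{u'}]$. For an arbitrary unitary $u$ we may therefore set
\[
\partial u:=[D_{z^nu}]-nN\ \in\K_0(S),\qquad n\gg0 .
\]
This is independent of $n$, additive, and unchanged by stabilization. A local homotopy of $u$ induces one of $D_{z^nu}$. By Proposition \ref{prop:rigid}, $\partial$ is defined on $\K_1(R_d)$. Finally $\partial v=0$ and $\partial(\one-P+zP)=[P]$.

\emph{Surjectivity.} The class of $z\one_N$ lies in the image, so we may assume that $u=\sum_{j=0}^Lu_jz^j$. Let $C$ be the cyclic permutation matrix of size $L$, and let $T=C\diag(z,1,\dots,1)$. Then $T^L=z\one_L$, and the unitary
\[
u(T)=\sum_ju_j\otimes T^j
\]
has the form $v_0+v_1z$ with $v_0,v_1$ matrices over $S$.

Joining $C$ to $\one$ in $U(L)$ gives a local homotopy from $u(T)$ to $u\oplus u(1)^{\oplus(L-1)}$. Unitarity of $v_0+v_1z$ gives $v_0^*v_1=0$ and $v_0^*v_0+v_1^*v_1=\one$. Hence
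\[
(v_0+v_1)^*(v_0+v_1z)=\one-\Pi+z\Pi,\qquad \Pi=v_1^*v_1 .
\]
The right-hand side is unitary, which forces $\Pi^2=\Pi$. Thus $[u(T)]$ lies in the image, and so does $[u]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Given $(P,\Phi)$ with $P\in M_N(R)$, put $u=\Phi+\one-P$. The pair $(\kappa(P),[u])$ is additive and invariant under stable equivalence. Splitting $\one_N$ as $P\oplus(\one-P)$ and exchanging the two copies of $P$ gives
\[
(P,\Phi)\oplus(\one_N,\one_N)\;\approx\;(P,P)\oplus(\one_N,u).
\]
With \eqref{eq:loc}, this shows that $\Loc_\chi(\T^d)\simeq\Loc(\T^d)\oplus\K_1(R_d)$.

Since $\K_1(\C)=0$, Proposition \ref{prop:bhs} yields
\[
\K_1(R_d)\;\simeq\;\bigoplus_{j=0}^{d-1}\big(\Z\oplus\Loc(\T^j)\big)\;\simeq\;\Z^d\oplus\bigoplus_{k\geq2}\big(\Z_{2^{k-1}}\big)^{\binom d{2k+2}} .
\]
Here we used $\sum_{j<d}\binom j{2k+1}=\binom d{2k+2}$. This accounts for the summands with even $n=2k+2$.

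We have $\det(\one-P+zP)=z^{\rank P}$. So the coordinate in $\Z^d$ consists of the winding numbers of $\det u$, which is the class $w_1$. Finally, every local bundle is topologically trivial by Theorem \ref{thm:known}(i). If $w_1=0$, then $u$ is stably null-homotopic by \eqref{eq:sk1}.
\end{proof}

%======================================================================
\section{From flat-band quantum systems to Wannier bases}

\subsection{Construction of the local chiral bundle}
Let $H=H^*\in M_N(R)$ be a Hamiltonian all of whose bands are flat. Let $\chi=\chi^*=\chi^{-1}\in M_N(R)$ satisfy $\chi H\chi=-H$. The spectrum of $H$ is finite, so its spectral projections are polynomials in $H$.

Let $P_+$ be the projection onto a set of positive energies and $P_-$ the projection onto their negatives. The construction of \cite[Section 6]{DG} then stays inside $M_N(R)$. The projections
\[
\Pi_\pm=\tfrac12(\one\pm\chi)(P_++P_-)
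\]
are local bundles, and $\Theta=\Pi_+(P_+-P_-)\Pi_-$ is an isomorphism from $\Pi_-$ to $\Pi_+$. A reference isomorphism $V$ over $R$ gives the local chiral bundle $(\Pi_-,V^*\Theta)$. Every local chiral bundle arises in this way, from $H=\left(\begin{smallmatrix}0&\Phi\\\Phi^*&0\end{smallmatrix}\right)$ and $\chi=\diag(\one,-\one)$.

Changing $V$ translates the class in $\K_1(R)$, so this class is a relative invariant, as the chiral classes of \cite{DG} are. The class $\kappa(\Pi_-)$ is absolute.

\subsection{Supercells}
An operator $a\in M_N(R)$ may be regarded as an $L\Z^d$-periodic operator with $NL^d$ orbitals per cell. This defines a $*$-homomorphism $a\mapsto a^{(L)}$ from $M_N(R)$ to $M_{NL^d}(R)$. The bundle $P$ has a compact Wannier basis with period $L$ if and only if $P^{(L)}$ is trivial.

Topologically, $a\mapsto a^{(L)}$ is the direct image under the covering $\pi(z)=(z_1^L,\dots,z_d^L)$ of $\T^d$. On $K^{[n]}$ we have $\pi^*=L^n$ and $\pi_*\pi^*=L^d$, so $\pi_*=L^{d-n}$. Applying the supercell map to the isometry \eqref{eq:phi} gives
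\begin{equation}\label{eq:transfer}
\kappa\big(P^{(L)}\big)_n=L^{d-n}\,\kappa(P)_n
\end{equation}
for the components of degree $n$.

The next lemma removes the auxiliary bands. It is modelled on the removal of ancillas for quantum cellular automata in \cite{FHH}.

\begin{lemma}\label{lem:anc}
If $P\oplus\one_s$ is trivial, then $P^{(L)}$ is trivial for all large $L$.
\end{lemma}
\begin{proof}
Let $m=\rank P$, which we may assume to be positive. Put $Q=P\oplus\one_s$, and choose $V$ over $R$ with $V^*V=\one_{m+s}$ and $VV^*=Q$. Let $\rho$ bound the ranges of $P$ and $V$. Let $B=\{0,\dots,L-1\}^d$, and let $B_j\subset B$ consist of the sites at distance greater than $j\rho$ from $\Z^d\setminus B$.

Any space of vectors supported in $B$ is orthogonal to its $L\Z^d$-translates. So it generates a trivial local bundle over the supercell lattice. We use three such spaces:
\[
W=P\big(\ell^2(B_1)\otimes\C^N\big),\quad Y'=W\oplus\big(\ell^2(B)\otimes\C^s\big),\quad Y=V\big(\ell^2(B_2)\otimes\C^{m+s}\big).
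\]
Put $r=\dim W$. Then $P^{(L)}\approx P'\oplus\one_r$, where $P'$ is the complement of the bundle generated by $W$. The compression of $P$ to $\ell^2(B_1)\otimes\C^N$ is a positive contraction of rank $r$ and trace $m|B_1|$. Hence $m|B_1|\leq r\leq mL^d$.

Vectors of $Y$ lie in $\Ran Q$ and are supported in $B_1$, so $Y\subset Y'$. The complement in $Q^{(L)}$ of the bundle generated by $Y'$ is $P'$. The complement of the bundle generated by $Y$ is therefore $P'\oplus\one_e$, where
\[
e=\dim Y'-\dim Y\leq(m+s)\big(L^d-|B_2|\big)=O(L^{d-1}).
\]
This last complement is trivial, because it is generated by the image under $V$ of the orbitals over $B\setminus B_2$. For large $L$ we have $e\leq r$. Hence $P'\oplus\one_r$ is trivial too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wannier}]
By \eqref{eq:transfer}, the strong invariant is unchanged by passing to a supercell. So it vanishes if some $P^{(L)}$ is trivial.

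Conversely, suppose that $\kappa_{\rm s}(P)=0$. The other components of $\kappa(P)$ have degree $n<d$ and order dividing $2^d$. By \eqref{eq:transfer}, $\kappa(P^{(2^d)})=0$. Theorem \ref{thm:kappa} and Lemma \ref{lem:anc} then give a trivial supercell.

The last assertion follows because $\kappa$ is surjective and is unchanged by adding trivial bands.
\end{proof}

\subsection{Dimension two}
We now prove Theorem \ref{thm:two}. The argument is independent of the preceding classification. It uses the matrix Fej\'er--Riesz theorem \cite{DRo}: a Laurent polynomial matrix $A(z)$ of degree $n$, positive definite on $\T$, equals $G^*G$, where $G$ is a polynomial matrix of degree at most $n$ that is invertible on the closed unit disc.

\begin{proof}[Proof of Theorem \ref{thm:two}]
We must show that every positive form $A\in GL_m(R_d)$ equals $g^*g$ with $g\in GL_m(R_d)$. The second assertion then follows by trivializing $\one-VV^*$.

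The determinant of $A$ is a positive unit, hence a constant. This settles $m=1$, so let $m\geq2$. If $d=1$, the Fej\'er--Riesz factor $G$ has a determinant that is a monomial and does not vanish at $0$. So $\det G$ is constant, and we take $g=G$. From now on let $d=2$, with variables $z,w$.

\emph{Step 1: a factorization that is rational in $w$.} Let $n$ be the degree of $A$ in $z$. For fixed $w\in\T$ write $A(\cdot,w)=G^*G$ as above, and put $X=G^{-1}G(1)$. Then $X$ is a polynomial in $z$ of degree at most $(m-1)n$, and
\begin{equation}\label{eq:lin}
X(1)=\one,\qquad AX\ \text{ contains no positive power of } z .
\end{equation}
These conditions determine $X$. Indeed, if a polynomial $X'$ satisfies them, then $GX'=(G^*)^{-1}AX'$ contains neither negative nor positive powers of $z$, so it equals $G(1)$.

Thus \eqref{eq:lin} is a finite linear system for the coefficients of $X$. It is defined over $\C[w^{\pm1}]$ and has a unique solution for every $w\in\T$. By Cramer's rule, $X$ is rational in $w$ with no pole on $\T$. Moreover $\det X=1$ and $X^*AX=A(1,w)$. By the case $d=1$ we have $A(1,w)=g_0^*g_0$ with $g_0\in GL_m(\C[w^{\pm1}])$. Hence
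\[
A=g^*g,\qquad g=g_0X^{-1}\in GL_m\big(\C(w)[z^{\pm1}]\big).
\]

Call $g$ \emph{regular} at $c\in\C^\times$ if neither $g$ nor $g^{-1}$ has a pole at $w=c$. Our $g$ is regular on $\T$ and at all but finitely many points. Since $g^*=Ag^{-1}$, it is regular at $c$ if and only if it is regular at $c^*=1/\bar c$.

\emph{Step 2: removing a pair of poles.} Let $c$ be a point with $|c|<1$ at which $g$ is not regular. Let $\mathcal U$ be the group of unitary matrices over $\C(w)[z^{\pm1}]$ that are regular on $\C^\times\setminus\{c,c^*\}$. It suffices to find $u\in\mathcal U$ such that $ug$ is regular at $c$. Then $A=(ug)^*(ug)$, so $ug$ is regular at $c^*$ too, and we conclude by induction on the number of bad points.

Put $t=w-c$ and $F=\C((t))$. Let $\Gamma$ be the closure of $\mathcal U$ in the topological group $GL_m(F[z^{\pm1}])$, for the $t$-adic topology that is uniform in the coefficients of $z$. Write $e_{12}(f)$ for the elementary matrix with entry $f$ in position $(1,2)$.

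We claim that $e_{12}(f)\in\Gamma$ for all $f\in\C[[t]]$. Fix $\ell\geq1$ and let $b=\varepsilon(w-c^*)^\ell$, with $\varepsilon>0$ so small that $|b|<1$ on $\T$. Then $b(c)\neq0$ and $b^*\equiv0\bmod t^\ell$. By Fej\'er--Riesz there is $a\in\C[w]$ with $a^*a+b^*b=1$. With $D=\diag(1,-1)$ we obtain, modulo $t^\ell$,
\[
u_0:=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix}\equiv\begin{pmatrix}a&b\\0&a^{-1}\end{pmatrix},\qquad u_0Du_0^{-1}D\equiv e_{12}(2ab).
\]
Here $u_0$ is unitary, and $2ab$ is a unit modulo $t^\ell$. Conjugating by the unitaries $\diag(\zeta w^j,1)$ with $|\zeta|=1$ gives $e_{12}(2ab\,\zeta w^j)$. The monomials $\zeta w^j$ generate $\C[w^{\pm1}]$ additively. So every $e_{12}(f)$ is congruent modulo $t^\ell$ to an element of $\mathcal U$. This proves the claim.

The Blaschke factor $\omega=(w-c)/(1-\bar cw)$ is unitary and has a simple zero at $c$. The matrices $\diag(\omega^iz^j,1,\dots,1)$ and the permutation matrices belong to $\mathcal U$. Conjugating by them shows that $\Gamma$ contains every elementary matrix over $F[z^{\pm1}]$. This ring is Euclidean, so $\Gamma\supset SL_m(F[z^{\pm1}])$.

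Every unit of $F[z^{\pm1}]$ is the product of some $\omega^iz^j$ and a unit of $\C[[t]]$. Therefore
\[
GL_m\big(F[z^{\pm1}]\big)=\Gamma\cdot GL_m\big(\C[[t]][z^{\pm1}]\big)=\mathcal U\cdot GL_m\big(\C[[t]][z^{\pm1}]\big).
\]
The second equality holds because the last factor is an open subgroup. This provides the required $u$.
\end{proof}

\begin{remark}[Wavelets]
The polyphase components of a compactly supported orthonormal scaling function on $\R^d$ form a unit vector of Laurent polynomials. A unitary completion of this vector gives compactly supported orthonormal wavelets. The existence of such a completion is the \emph{unitary extension problem}; see \cite{KPS}, and \cite{LLS} for the case $d=1$. By Theorem \ref{thm:two}, every such scaling function on $\R^2$ has compactly supported orthonormal wavelets, possibly complex valued, for every integer dilation matrix. \fine
\end{remark}

\subsection{Comparison with the literature}\label{sec:lit}

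\noindent{\bf Compactly supported Wannier functions.}
Read \cite{Re} used algebraic $K$-theory to find the topological classes that admit compactly supported Wannier-type functions. Those functions need not be orthonormal. A local bundle is always a free module, so that theory cannot see $\kappa$. Sathe, Harper and Roy \cite{SHR} proved that for $d=1$ every strictly local projection has a compactly supported orthonormal basis. They also obtained this in higher dimensions under extra hypotheses. Theorem \ref{thm:wannier} decides the periodic case in all dimensions.

\medskip\noindent{\bf Quantum walks and cellular automata.}
The map $\partial$ in Proposition \ref{prop:bhs} is a form of the index of one-dimensional quantum walks \cite{GNVW}, and that proposition is a unitary analogue of the theorem of Bass, Heller and Swan \cite{BHS}. Interacting cellular automata have nontrivial classes in higher dimensions \cite{HFH}. Haah \cite{Ha} classified the translation invariant Clifford ones using the $L$-theory of Laurent rings over finite fields. Over $\C$ the new feature is positivity. The Witt group itself has no torsion, and our finite groups measure the gap between it and topological $K$-theory.

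\medskip\noindent{\bf Forms over group rings.}
The signature map goes back to Gelfand and Mishchenko \cite{GM}. The powers of $2$ in Proposition \ref{prop:witt} are those of the signature operator on the torus, as in Lusztig's work \cite{Lu}, and we claim no novelty for that proposition. Step 2 in the proof of Theorem \ref{thm:two} is a strong approximation argument in the style of the arithmetic theory of lattices. To our knowledge, Lemma \ref{lem:flex}, the invariant $\kappa$ and Theorems \ref{thm:class}--\ref{thm:two} are new.

%======================================================================
\section{Two explicit models}

\begin{example}[A band with no compact Wannier basis]\label{ex:dirac}
Let $d=2k+1\geq5$ and $q=2^k$. Let $\gamma_1,\dots,\gamma_d$ be anticommuting Hermitian involutions of size $q$. Write $z_j=e^{\ii\theta_j}$ and $s_j=1-\cos\theta_j$, and consider the Wilson--Dirac matrix
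\[
c=\Big(1-\sum_js_j\Big)\one_q+\ii\sum_j\sin\theta_j\,\gamma_j .
\]
From $\sin^2\theta_j=2s_j-s_j^2$ we obtain
\[
c^*c=\Big(1+2\sum_{j<l}s_js_l\Big)\one_q=\one_q+b^*b,
\]
where $b$ is the column of blocks $\frac1{\sqrt2}(1-z_j)(1-z_l)\one_q$ with $j<l$. Hence $n=\binom bc$ is a frame.

The normalization of $(1-\sum s_j,\sin\theta_1,\dots,\sin\theta_d)$ is a map $\T^d\to\mathbb S^d$. It has degree $\pm1$, because $(1,0,\dots,0)$ has the single, regular preimage $\theta=0$. The class $[c]$ is the pullback under this map of the Clifford generator of $K^1(\mathbb S^d)$ \cite{ABS}. So $\ind(n)=\pm\beta_1\cdots\beta_d$.

The strong invariant of $n^\perp$ therefore generates $\Z_{2^{k-1}}$. For $d=5$ we obtain a local bundle $P$ of rank $40$, and $H=\one-2P$ is a flat Hamiltonian of finite range. Its Bloch bundle is topologically trivial, yet $P$ has no compact Wannier basis of any period. The doubled band $P\oplus P$ has one. \fine
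\end{example}

\begin{example}[A chiral phase invisible to topology]
With this $P$ over $\T^5$, consider the unitary
\[
u=(\one-P+z_6P)\oplus z_6^{-1}\one_{40}
\]
over $R_6$. Its determinant is $1$, so it is stably null-homotopic among continuous maps. In the supercell of size $L$ we have $\partial u^{(L)}=[P^{(L)}]-40L^5$, and the strong invariant of this class is nonzero.

Hence the flat chiral Hamiltonian $\left(\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\right)$ is not locally homotopic to the trivial one. This remains true after adding bands and enlarging the unit cell.

A periodic layer of disjoint local unitary gates is locally homotopic to the identity, and a lattice shift has $\kappa\circ\partial=0$. So the quantum walk $u$ is not a product of shifts and periodic finite-depth circuits of single-particle gates, even with ancillas. \fine
\end{example}

%======================================================================
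\appendix
\section{Witt groups of Laurent rings}\label{app}

Let $A$ be a commutative ring with involution that contains $\frac12$. Its $L$-groups form a $4$-periodic graded ring $L_*(A)$, natural in $A$. The ring $L_0(A)$ is the Witt ring $W(A)$ of Hermitian forms under tensor product, and $L_2(A)$ is the Witt group of skew-Hermitian forms. Elements of the odd groups are represented by a Hermitian or skew-Hermitian form with two Lagrangians. Such an element vanishes if the two Lagrangians have a common Lagrangian complement \cite{Ra2}.

We need the splitting theorem of Shaneson, Novikov and Ranicki. See \cite{Ra1} for the theorem and \cite{Ra3} for its formulation by products.

\begin{theorem}\label{thm:ranicki}
Suppose that all finitely generated projective modules over $A$ and over $A[z^{\pm1}]$ are stably free. Let $\sigma\in L_1(A[z^{\pm1}])$ be the symmetric signature of the circle, with $z^*=z^{-1}$. Then
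\[
L_n(A)\oplus L_{n-1}(A)\longrightarrow L_n\big(A[z^{\pm1}]\big),\qquad(x,y)\longmapsto x+\sigma y,
\]
is an isomorphism.
\end{theorem}

\begin{corollary}\label{cor:app}\
\begin{enumerate}
\item[(i)] There is a class $\sigma_{12}\in W(R_2)$ with the following property. Write $\sigma_{ij}$ for its copy in the variables $z_i,z_j$. Then the products $\sigma_{i_1i_2}\cdots\sigma_{i_{2k-1}i_{2k}}$, with $k\geq0$ and $i_1<\dots<i_{2k}$, form a basis of $W(R_d)$.
\item[(ii)] Let $\mathcal O=\C\{t\}$ with $t^*=t$. Finitely generated projective modules over $\mathcal O[\Z^d]$ are stably free, and evaluation at $t=0$ is an isomorphism $W(\mathcal O[\Z^d])\to W(R_d)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $A$ be $\C$ or $\mathcal O$. Both are regular local rings, so $K_0(A[\Z^j])=\Z$ for all $j$ \cite{BHS}. Theorem \ref{thm:ranicki} can therefore be iterated. It shows that $L_*(A[\Z^d])$ is a free $L_*(A)$-module on the products $\sigma_{i_1}\cdots\sigma_{i_n}$ with increasing indices.

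Hermitian forms over $A$ can be diagonalized, and every self-adjoint unit is a norm up to sign. So $L_0(A)=\Z$. The class $\tau\in L_2(A)$ of the skew-Hermitian form $\langle\ii\rangle$ is invertible, so $L_2(A)=\Z\tau$.

Over $\C$, two Lagrangians always have a common complement. The Lagrangian complements of the first are parametrized by Hermitian matrices, so they lift from $\C$ to $\mathcal O$. Being complementary to the second is detected in the residue field. Hence the odd groups of $A$ vanish.

This proves (i) with $\sigma_{12}=\tau\sigma_1\sigma_2$. It also shows that $L_*(\mathcal O)\to L_*(\C)$ is an isomorphism, which gives (ii).
\end{proof}

%======================================================================
\end{document}
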